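\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nf}{N^\flat}
\newcommand{\Ns}{N^\sharp}
\newcommand{\ol}{\overline}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
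\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Quantum ergodicity at the Planck scale in cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The random wave model predicts that the eigenstates of a chaotic system spread their mass evenly over every ball whose radius exceeds the Planck scale by a small power. We study this prediction for quantum cat maps in position space, where the Planck scale is $N^{-1}$. We prove three groups of results, all uniform in the center of the ball.

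First, for every $\beta<1$, almost all elements of every Hecke eigenbasis are equidistributed on all balls of radius at least $N^{-\beta}$, with a power saving. This holds unconditionally along a set of $N$ of full density that contains all squarefree integers. The range of $\beta$ is optimal. The proof obtains square root cancellation in the center and in the Hecke character at the same time.

Second, if $N$ is squarefree and has only small prime factors, then there is an eigenbasis in which every element is equidistributed at these scales. For each $\beta<1$, such $N$ have positive density.

Third, for arbitrary eigenbases and squarefree $N$, the prediction holds for all $\beta<1$ if and only if the period of the cat map modulo $N$ is at least $N^{1-o(1)}$. Under the Generalized Riemann Hypothesis, it therefore holds for every eigenbasis along a set of $N$ of full density.
\end{abstract}

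\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Small scale quantum ergodicity}
Let $\{u_j\}$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $h_j^{-2}$, on a compact negatively curved manifold of dimension $d$. By the quantum ergodicity theorem, the densities $|u_j|^2$ become uniform along a subsequence of full density. Han \cite{Han1} and Hezari--Rivi\`ere \cite{HR} showed that, along such a subsequence, mass and volume remain comparable on all balls of radius $|\log h_j|^{-\alpha}$ with $\alpha<\frac1{2d}$.

Much more is expected. Berry \cite{Be} proposed random waves as a model for chaotic eigenfunctions, and random waves are equidistributed almost down to the wavelength $h_j$, the Planck scale; see Han--Tacy \cite{HT} and de Courcy-Ireland \cite{CI}. This led Han \cite[Problem 1]{Han2} to ask two questions.
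\begin{enumerate}[(i)]
\item Given $\beta\in(0,1)$, does a subsequence of full density have mass comparable to the volume on all balls of radius at least $h_j^\beta$?
\item What is the smallest scale at which this holds for the whole basis?
\end{enumerate}

Some results near the Planck scale are known for deterministic eigenfunctions. Those of Lester--Rudnick \cite{LR} and Granville--Wigman \cite{GW} concern flat two-dimensional tori, which are integrable. That of Humphries \cite{Hu} for cusp forms on the modular surface assumes the generalized Lindel\"of hypothesis and allows an exceptional set of centers. In this paper, we reach every exponent $\beta<1$, for all centers, in the quantum cat maps.

\subsection{Quantum cat maps}
Fix $M\in\SL(2,\Z)$ with $|\Tr M|>2$. As in Kurlberg--Rudnick \cite{KR2}, we assume that $M$ is congruent modulo $2$ to $\Id$ or to the exchange of the two coordinates. For $N\in\N$, let $\Hc_N$ be the space of functions on $\Z/N\Z$, with the $\ell^2$ inner product. The quantum cat map is a unitary operator $\hat M$ on $\Hc_N$, which we recall in Section \ref{sec:quantum}. An eigenbasis is an orthonormal basis of eigenvectors of $\hat M$. We write $P(N)$ for the order of $M$ modulo $N$.

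A unit vector $\psi\in\Hc_N$ defines the probability measure $|\psi|^2$ on $\T=\R/\Z$ that gives the mass $|\psi(k)|^2$ to the point $k/N$. The Planck scale is the spacing $N^{-1}$ of these points, and no state is equidistributed at scales $o(N^{-1})$. Let $B(y,r)\subset\T$ be the ball of radius $r$ around $y$.

\begin{defn}[Discrepancy at small scales]
For a unit vector $\psi\in\Hc_N$ and $r_0\in(0,\frac12]$, put
\[\Dc(\psi,r_0)=\sup_{y\in\T}\ \sup_{r_0\le r\le\frac12}\left|\frac{|\psi|^2\left(B(y,r)\right)}{2r}-1\right|.\]
Let $\Gc\subset\N$ be infinite. We say that almost all eigenstates are equidistributed down to the scales $r_N$ along $\Gc$ if there are $\delta_N\to0$ such that, for $N\in\Gc$, at most $\delta_NN$ elements $\psi$ of any eigenbasis have $\Dc(\psi,r_N)>\delta_N$.
\end{defn}

Kurlberg--Rudnick \cite{KR1} found a commutative group of Hecke operators that commute with $\hat M$, and proved quantum unique ergodicity for the joint eigenbases, called Hecke eigenbases. For arbitrary eigenbases, they proved it along a set of $N$ of full density \cite{KR2}; see also Bourgain \cite{Bo}. These results concern fixed scales.

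Small scales were studied by Han \cite{Han2}. He showed that $(\log N)^{-1}$ is the critical scale in position space when $P(N)$ is of order $\log N$. For Hecke eigenbases, he reached the scales $N^{-\beta}$ with $\beta<\frac1{10}$ for almost all elements, and with $\beta<\frac1{20}$ for all elements. For arbitrary eigenbases and almost all $N$, he reached $\beta<\frac1{12}$. The range between these scales and $N^{-1}$ was left open. When $N$ is prime, the optimal bound of Gurevich--Hadani \cite{GH} on Hecke matrix elements, inserted in a Fourier expansion, gives $\beta<\frac12$. This is the P\'olya--Vinogradov range, and it is the limit of arguments that bound each Fourier mode separately.

Write $M_{12}$ for the upper right entry of $M$, which is not zero. Call a prime \emph{good} if it does not divide $30M_{12}((\Tr M)^2-4)$. We factor
\[N=\Nf\Ns,\]
where $\Ns$ is the product of the good primes that divide $N$ exactly once. The factor $\Nf$ is bounded on squarefree $N$. The possible values of $\Nf$ have a convergent sum of reciprocals, so $\Nf\le\log N$ on a set of full density.

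We prove three groups of results.
\begin{enumerate}[(I)]
\item If $\Nf$ is small, then almost all Hecke eigenstates are equidistributed down to $N^{-\beta}$ for every $\beta<1$ (Theorem \ref{thm:main}).
\item If moreover $N$ has only small prime factors, then the same holds for a whole Hecke eigenbasis (Theorem \ref{thm:smooth}).
\item For arbitrary eigenbases, the conclusion of (I) is equivalent to $P(N)\ge N^{1-o(1)}$ (Theorem \ref{thm:iff}).
\end{enumerate}
These results concern the analogues of the two questions above, which are posed in position space. We do not answer the questions on manifolds. Nor do we reach the Planck scale $N^{-\frac12}$ for round balls in the phase space $\T^2$.

\subsection{Equidistribution of almost all eigenstates}
Our main theorem treats Hecke eigenbases and arbitrary eigenbases together.

\begin{thm}[Quantum ergodicity at the Planck scale]\label{thm:main}
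For each $\beta\in(0,1)$, there is $\eta=\eta(\beta)>0$ with the following property. Let $N$ be large in terms of $M$ and $\beta$, and suppose that $\Nf\le N^\eta$. Let $\{\psi_j\}_{j=1}^N$ be an eigenbasis. Assume that either
\begin{enumerate}[(i)]
\item it is a Hecke eigenbasis, or
\item $P(N)\ge N^{1-\eta}$.
\end{enumerate}
Then all but at most $N^{1-\eta}$ indices $j$ satisfy
\[\Dc\left(\psi_j,N^{-\beta}\right)\le N^{-\eta}.\]
\end{thm}

So (i) applies unconditionally to all large primes, to all large squarefree $N$, and to a set of $N$ of full density.

We explain the proof for a prime $N=p$. The Hecke eigenstates are indexed by the characters $\chi$ of a cyclic group of order $p\pm1$. An eigenstate that fails on one interval of $L$ points fails only for a proportion about $L/p$ of the centers. So we must show that the proportion of bad pairs (character, center) is $o(L/p)$, where $L$ is an arbitrarily small power of $p$.

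Following Davenport--Erd\H{o}s \cite{DE} and Burgess \cite{Bu}, we take high moments. Deligne's theorem for the sum over the center bounds this proportion by $p^{-\frac12}$, which again stops at $\beta=\frac12$. Square root cancellation in the center and in the character together gives $p^{-1}$, which is just enough. The moments involve tuples of shifts from a tiny box, so it does not suffice to have this cancellation for most tuples modulo $p$. We prove it outside an algebraic subvariety of large codimension (Proposition \ref{prop:two}). Such a subvariety is sparse in every box.

The passage from moments to subvarieties of large codimension is due to Xu \cite{X}, and was developed for general trace functions by Fouvry--Kowalski--Michel--Sawin \cite{FKMS}. We apply it to a sum over a family of characters. The description of the values of Hecke eigenstates by exponential sums goes back to Kurlberg--Rudnick \cite{KR3} and Kurlberg \cite{K2}.

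\subsection{Equidistribution of all Hecke eigenstates}
In Section \ref{sec:factor}, we single out the standard Hecke eigenstates, among which one can always choose a Hecke eigenbasis. If no prime factor of $\Ns$ splits in $\Q(\sqrt{(\Tr M)^2-4})$, then every Hecke eigenstate is standard.

\begin{thm}[Quantum unique ergodicity at the Planck scale]\label{thm:smooth}
For each $\beta\in(0,1)$, there is $\eta=\eta(\beta)>0$ with the following property. Let $N$ be large in terms of $M$ and $\beta$. Suppose that $\Nf\le N^\eta$ and that all prime factors of $N$ are at most $N^\eta$. Then every standard Hecke eigenstate $\psi$ satisfies
\[\Dc\left(\psi,N^{-\beta}\right)\le N^{-\eta}.\]
\end{thm}

By Dickman's theorem, these $N$ have positive density. The proof uses the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and Graham--Ringrose \cite{GR}; see Wu--Xi \cite{WX} for its form for trace functions.

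\subsection{Arbitrary eigenbases}
The condition on the period in Theorem \ref{thm:main} is also necessary.

\begin{thm}[The role of the period]\label{thm:iff}
Let $\Gc\subset\N$ be infinite, with $\Nf=N^{o(1)}$ along $\Gc$. The following are equivalent.
\begin{enumerate}[(i)]
\item For every $\beta\in(0,1)$, almost all eigenstates are equidistributed down to the scales $N^{-\beta}$ along $\Gc$.
\item $P(N)\ge N^{1-o(1)}$ along $\Gc$.
\end{enumerate}
\end{thm}

The new implication is the one from (ii) to (i). The converse adapts a construction of Han \cite[Section 6]{Han2}.

\begin{cor}\label{cor:GRH}
Assume the Generalized Riemann Hypothesis. There is a set $\Gc\subset\N$ of full density along which, for every $\beta\in(0,1)$, almost all eigenstates are equidistributed down to the scales $N^{-\beta}$.
\end{cor}
\begin{proof}
Under this hypothesis, Kurlberg \cite{K1} proved that for each $\delta>0$, the integers $N$ with $P(N)\ge N^{1-\delta}$ have full density. A diagonal argument gives a set of full density on which $P(N)\ge N^{1-o(1)}$ and $\Nf\le\log N$. Apply Theorem \ref{thm:iff}.
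\end{proof}

\begin{rmk}[Prime powers]
Some hypothesis on $\Nf$ is needed. For large powers $N$ of a fixed prime, Olofsson \cite{O} showed that a positive proportion of the Hecke eigenstates have mass of order $N^{-\frac23}$ at a single point. These states are not equidistributed down to $N^{-\beta}$ for any $\beta>\frac23$.
\end{rmk}

\subsection*{Organization of the paper}
Section \ref{sec:quantum} describes the Hecke eigenstates and reduces the theorems to averages over short progressions. Section \ref{sec:products} estimates sums of products in one variable. Section \ref{sec:almostall} establishes the cancellation in two variables and proves Theorem \ref{thm:main}. Theorems \ref{thm:smooth} and \ref{thm:iff} are proved in Sections \ref{sec:smooth} and \ref{sec:periods}.

Constants denoted by $C$ or implied by $O(\cdot)$ may depend on $M$, on $\beta$, and on the number of factors in a product. Unless we say otherwise, they do not depend on $N$, on the finite field, or on any character. With $\omega$ the number of prime factors of $N$, we use freely that $C^\omega=N^{o(1)}$.

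\section{Quantum cat maps}\label{sec:quantum}
In this section, we factor the quantum cat map over the good primes and fix a basis of Hecke eigenstates.

\subsection{The Weil representation}
Let $p$ be a good prime and $\F$ a finite extension of $\F_p$ with $q$ elements. Fix a non-trivial additive character $\eb$ of $\F_p$, and extend it to $\F$ by the trace. Let $\sgn$ be the quadratic character of $\F^\times$. The operators
\begin{equation}\label{eq:W}
W(n)\vp(x)=\eb\left(n_2x-\tfrac12n_1n_2\right)\vp(x-n_1),\qquad n\in\F^2,
\end{equation}
act irreducibly on $\ell^2(\F)$. The Weil representation $\rho$ is the unitary representation of $\SL(2,\F)$ on $\ell^2(\F)$ with $\rho(g)W(n)\rho(g)^{-1}=W(gn)$; see G\'erardin \cite{Ge}. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $b\ne0$, its kernel is
\begin{equation}\label{eq:kernel}
\rho(g)(x,y)=\frac1{G(b)}\,\eb\left(\frac{dx^2-2xy+ay^2}{2b}\right),\quad\text{where }G(b)=\sum_{z\in\F}\eb\left(\frac{z^2}{2b}\right).
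\end{equation}
Here, $G(b)=\sgn(b)G(1)$ and $|G(b)|=\sqrt q$. Moreover,
\begin{equation}\label{eq:diag}
\rho\left(\diag(z,z^{-1})\right)\vp(x)=\sgn(z)\vp(x/z).
\end{equation}

Let $T$ be the centralizer of $M$ in $\SL_2$ over $\F_p$. It is the one-dimensional torus of the matrices $u\Id+vM$ of determinant $1$. The upper right entry $b=vM_{12}$ vanishes on $T$ only at $\pm\Id$, and to first order. The group $T(\F)$ is cyclic. Its order is $q-1$ if $T$ splits over $\F$ and $q+1$ otherwise. Let $\chi_0$ be its quadratic character.

For a character $\chi$ of $T(\F)$, let $V_\chi\subset\ell^2(\F)$ be the subspace on which $\rho(T(\F))$ acts by $\chi$. It is a line if $\chi\ne\chi_0$. The space $V_{\chi_0}$ has dimension $2$ in the split case and $0$ otherwise \cite{Ge,GH}. The function
\begin{equation}\label{eq:E}
E_\chi(x,y)=\sum_{g\in T(\F)}\ol{\chi(g)}\rho(g)(x,y)
\end{equation}
is $|T(\F)|$ times the kernel of the orthogonal projection onto $V_\chi$.

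The following bound is known; see \cite{KR3,K2}.

\begin{lemma}[Bounded values]\label{lemma:bounded}
We have $|E_\chi(x,y)|\le C$ for all $\chi$, $x$, and $y$. Hence, $|\vp(x)|\le Cq^{-\frac12}$ for every unit vector $\vp\in V_\chi$.
\end{lemma}
\begin{proof}
The terms $g=\pm\Id$ contribute at most $2$. By \eqref{eq:kernel}, the others equal $G(1)^{-1}\ol{\chi(g)}\sgn(b)\eb(R(g))$, where the rational function $R$ has at most simple poles, located at $\pm\Id$. This character sum on the curve $T\setminus\{\pm\Id\}$ has bounded conductor. It is ramified at $\Id$: wildly if $R$ has a pole there, and through $\sgn(b)$ otherwise. So Weil's bound applies. The second claim follows from $|T(\F)||\vp(x)|^2\le E_\chi(x,x)$.
\end{proof}

For $\chi\ne\chi_0$, choose a unit vector $\vp_\chi\in V_\chi$ and put $u_\chi=\sqrt q\,\vp_\chi$.

Suppose that $T$ splits over $\F$. Choose $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\F)$ whose columns are eigenvectors of $M$. Then $ab\ne0$, because $M_{12}\ne0$ in $\F$. Identify $T(\F)$ with $\F^\times$ by $z\mapsto h\diag(z,z^{-1})h^{-1}$. For $\chi\ne\chi_0$, the character $\lambda=\sgn\cdot\ol\chi$ is non-trivial. By \eqref{eq:diag}, the vector $\rho(h)\lambda$ spans $V_\chi$. So, up to a unimodular constant,
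\begin{equation}\label{eq:split}
\vp_\chi(x)=\frac1{\sqrt{q(q-1)}}\,\eb\left(\frac{dx^2}{2b}\right)\sum_{y\in\F^\times}\lambda(y)\,\eb\left(\frac{ay^2-2xy}{2b}\right).
\end{equation}
In $V_{\chi_0}$, we choose the orthonormal basis formed by $\rho(h)\delta_0$ and $(q-1)^{-\frac12}\rho(h)(1-\delta_0)$. Since $ab\ne0$, \eqref{eq:kernel} gives $|\rho(h)\delta_0|=q^{-\frac12}$ and $|\rho(h)1|=1$ at every point. So both basis vectors satisfy
\begin{equation}\label{eq:flat}
q|\vp(x)|^2=1+O\big(q^{-\frac12}\big)\quad\text{for all }x\in\F.
\end{equation}

For $\F=\F_p$, let $\Bc_p$ be the orthonormal basis of $\ell^2(\F_p)$ consisting of the $\vp_\chi$ and, in the split case, of these two vectors.

\subsection{Factorization and Hecke eigenstates}\label{sec:factor}
For $n\in\Z^2$, the translation operator on $\Hc_N$ is
\[T_N(n)\psi(k)=e^{-\pi in_1n_2/N+2\pi in_2k/N}\psi(k-n_1).\]
Up to a phase, $\hat M$ is the unique unitary operator with $\hat MT_N(n)\hat M^{-1}=T_N(Mn)$ for all $n$; see \cite[Section 3]{Han2}. The Chinese remainder theorem identifies
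\[\Hc_N=\Hc^\flat\otimes\bigotimes_{p\mid\Ns}\ell^2(\F_p),\quad\text{where }\Hc^\flat=\ell^2(\Z/\Nf\Z).\]

For $p\mid\Ns$, choose an integer $m_p$ with $m_p\equiv1\pmod p$ and $m_p\equiv0\pmod{2N/p}$. The formula for $T_N$ shows that $T_N(m_pn)$ acts only on the factor $\ell^2(\F_p)$. It acts there as the operator $W(n)$ in \eqref{eq:W}, for the character $\eb(z)=e^{2\pi im_pz/N}$. Let $\rho_p$ be the corresponding Weil representation. Then $\hat M\prod_p\rho_p(M)^{-1}$ commutes with all these $W(n)$, so Schur's lemma gives
\begin{equation}\label{eq:factor}
\hat M=U^\flat\otimes\bigotimes_{p\mid\Ns}\rho_p(M)
\end{equation}
for a unitary operator $U^\flat$ on $\Hc^\flat$.

A \emph{Hecke eigenstate} is a unit eigenvector of $\hat M$ that is also an eigenvector of $\rho_p(g)$ for all $p\mid\Ns$ and $g\in T(\F_p)$. A \emph{Hecke eigenbasis} is an orthonormal basis of Hecke eigenstates. These operators are, up to scalars, among the Hecke operators of \cite{KR1}. So our definition includes the Hecke eigenbases of that paper.

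Let $\Bc$ be the set of products $\vp=\bigotimes_{p\mid\Ns}\vp_p$ with $\vp_p\in\Bc_p$. Let $\Xc$ be the character group of $\prod_{p\mid\Ns}T(\F_p)$. Each $\vp\in\Bc$ has a character $\chi_\vp\in\Xc$, and each character occurs at most $2^\omega$ times. The \emph{standard Hecke eigenstates} are the vectors $v\otimes\vp$, where $v$ is a unit eigenvector of $U^\flat$ and $\vp\in\Bc$. If no prime factor of $\Ns$ splits, then each character occurs at most once, so every Hecke eigenstate is standard.

\subsection{Reduction to progressions}
For the rest of the paper, let
\[\ve=1-\beta\quad\text{and}\quad L=\big\lfloor N^{\ve/2}\big\rfloor.\]
For $\vp,\vp'\in\Bc$ and $m\mid\Ns$, define the $m$-periodic function
\[f_m=\prod_{p\mid m}f_p,\quad\text{where }f_p=p\,\vp_p\ol{\vp'_p}-\delta_{\vp_p,\vp'_p}.\]
Each $f_p$ has mean zero, and it is bounded by Lemma \ref{lemma:bounded}. Put
\begin{align*}
\Delta(\vp,\vp')&=\max_{x\in\Z}\left|\frac{\Ns}L\sum_{n=1}^L\big(\vp\ol{\vp'}\big)\big(x+\Nf n\big)-\delta_{\vp,\vp'}\right|,\\
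\Delta_m(\vp,\vp')&=\max_{x\in\Z}\left|\frac1L\sum_{n=1}^Lf_m\big(x+\Nf n\big)\right|.
\end{align*}
Expanding the product $\Ns\vp\ol{\vp'}=\prod_p(\delta_{\vp_p,\vp'_p}+f_p)$, and removing complete periods, we obtain
\begin{equation}\label{eq:Delta}
\Delta\le\sum_{m\mid\Ns,\,m>1}\Delta_m\quad\text{and}\quad\Delta_m\le C^\omega\frac mL\quad\text{for }m>1.
\end{equation}

\begin{lemma}[From progressions to balls]\label{lemma:balls}
Suppose that $\Nf\le N^{\ve/2}$. Let $S\subset\Bc$ and $\delta\le1/|S|$. Assume that $\Delta(\vp,\vp')\le\delta$ for all $\vp,\vp'\in S$. Then every unit vector $\psi\in\Hc^\flat\otimes\Span S$ satisfies
\[\Dc\left(\psi,N^{-\beta}\right)\le C\left(|S|\delta+\Nf N^{-\ve/2}\right).\]
\end{lemma}
\begin{proof}
Write $\psi=\sum_{\vp\in S}v_\vp\otimes\vp$. Each $v_\vp$ is constant on a progression with difference $\Nf$. So, by the Cauchy--Schwarz inequality,
\[\sum_{n=1}^L\big|\psi\big(x+\Nf n\big)\big|^2=\frac L{\Ns}\left(1+O(|S|\delta)\right)\sum_{\vp\in S}|v_\vp(x)|^2.\]
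Summing over $\Nf$ consecutive values of $x$ shows that each block of $\Nf L$ consecutive points has mass $(\Nf L/N)(1+O(|S|\delta))$. A ball of radius $r\ge N^{-\beta}$ contains $2rN+O(1)$ points, and $rN\ge N^\ve$. These points form a union of such blocks and at most one partial block. The claim follows.
\end{proof}

\section{Sums of products of Hecke eigenstates}\label{sec:products}
In this section, we show that distinct translates of distinct Hecke eigenstates are uncorrelated to all orders. We need this over every finite extension of $\F_p$.

Fix a prime $\ell\ne p$ and identify $\ol\Q_\ell$ with $\C$. We write $t_\Kc$ for the trace function of a sheaf $\Kc$, and $\Lc_\lambda$ and $\Lc_{\eb(R)}$ for the Kummer and Artin--Schreier sheaves. We allow Weil sheaves. We use the following case of Deligne's theorem \cite{De}. If $\Kc$ is lisse on $\A^1$, pure of weight $0$, and has no geometric coinvariants, then
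\begin{equation}\label{eq:Deligne}
\Big|\sum_{x\in\F}t_\Kc(x)\Big|\le\mathrm{Swan}_\infty(\Kc)\sqrt q.
\end{equation}
A lisse sheaf of rank $2$ defines a homomorphism from the geometric fundamental group to $\PGL_2$, which we call its projective monodromy.

\begin{lemma}[The sheaves]\label{lemma:sheaves}
Let $q$ be large. For each $\chi\ne\chi_0$, there is a lisse sheaf $\Kc_\chi$ on $\A^1_\F$ of rank $2$, pure of weight $0$, with slopes at most $2$ at infinity, such that the following hold.
\begin{enumerate}[(i)]
\item There is a constant $c$ with $|c|=1+O(q^{-\frac12})$ such that $u_\chi(x)=c\,t_{\Kc_\chi}(x)$ for all but at most two $x\in\F$.
\item The projective monodromy of $\Kc_\chi$ has Zariski dense image.
\item Let $s,s'\in\F$. If the translates of $\Kc_\chi$ by $s$ and of $\Kc_{\chi'}$ by $s'$ have conjugate projective monodromy, then $(\chi,s)=(\chi',s')$.
\end{enumerate}
\end{lemma}
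\begin{proof}
\textit{Step 1: The split case.} We use \eqref{eq:split}. The factor $\eb(dx^2/2b)$ is the trace function of a lisse sheaf of rank one, so it does not affect the projective monodromy. The sum over $y$ is, up to sign and normalization, the trace function of the Fourier transform $\Kc^0_\lambda$ of $\Lc_\lambda\otimes\Lc_{\eb(ay^2/2b)}$, taken at $-x/b$.

We use the standard properties of the Fourier transform; see Laumon \cite{La2} and Katz \cite[Chapter 7]{Ka}. Since $\lambda\ne1$, the sheaf $\Kc^0_\lambda$ is lisse on $\A^1$ of rank $2$, pure, and geometrically irreducible. By the principle of stationary phase, the inertia group at infinity acts on it by
\begin{equation}\label{eq:inertia}
\Lc_{\ol\lambda}\ \oplus\ \Lc_\lambda\otimes\Lc_{\eb(-x^2/2ab)}.
\end{equation}
The two summands come from the singular point $y=0$ and from the stationary point $y=x/a$. Let $\Kc_\chi$ be the twist of $\Kc^0_\lambda\otimes\Lc_{\eb(dx^2/2b)}$ of weight $0$. Then (i) holds.

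A proper closed subgroup of $\PGL_2$ that is not contained in a Borel subgroup is dihedral, finite or infinite, or is one of $A_4$, $S_4$, and $A_5$. Since $p>5$, each of these has a non-trivial finite quotient of order prime to $p$. The geometric fundamental group of $\A^1$ has no such quotient. This proves (ii).

Under the hypothesis of (iii), the translates of $\Kc^0_\lambda$ and $\Kc^0_{\lambda'}$ differ geometrically by a twist by a lisse sheaf $\Lc$ of rank one on $\A^1$. After translation by $s$, the ratio of the second character in \eqref{eq:inertia} to the first is
\[\Lambda=\Lc_{\lambda^2}\otimes\Lc_{\eb(-(x+s)^2/2ab)}.\]
Define $\Lambda'$ in the same way from $(\lambda',s')$. Then $\Lambda'=\Lambda^{\pm1}$. Comparing the coefficients of $x^2$ excludes the minus sign. So $\Lambda'=\Lambda$, and comparing the coefficients of $x$ gives $s=s'$. The twist by $\Lc$ therefore matches the first summands in \eqref{eq:inertia}, and $\Lc$ equals $\Lc_{\lambda\ol{\lambda'}}$ at infinity. A lisse sheaf on $\A^1$ that is tame at infinity is geometrically trivial. Hence, $\lambda=\lambda'$.

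\textit{Step 2: The non-split case.} The torus splits over the quadratic extension $\F'$ of $\F$. The norm $T(\F')\to T(\F)$ is surjective. So composition with it is injective on characters and preserves their orders. Let $\Kc$ be the sheaf of Step 1 over $\F'$, for the composition of $\chi$ with the norm. We show that a twist of $\Kc$ descends to $\F$ and satisfies (i). Properties (ii) and (iii) are geometric, so they then follow from Step 1.

Fix $y\in\F$ with $u_\chi(y)\ne0$, and let $U=\A^1\setminus\{\pm y\}$. For $x\in U$, the terms $g=\pm\Id$ in \eqref{eq:E} vanish. The other terms form a character sum on $T\setminus\{\pm\Id\}$, with Swan conductor $1$ at each of $\pm\Id$ and $0$ at the two points at infinity. So its compactly supported cohomology is concentrated in degree one, and by Deligne's semicontinuity theorem \cite{La1}, it forms a lisse sheaf on $U$. Twist this sheaf by the Gauss sum and let $\Ec$ be its semisimplification. Then
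\[t_\Ec(x)=E_\chi(x,y)\]
over every finite extension of $\F$, where $\chi$ is composed with the norm.

Over extensions of $\F'$, \eqref{eq:split} gives $E_\chi(x,y)=t_\Kc(x)\ol{t_\Kc(y)}$. By Chebotarev's theorem, $\Ec$ is geometrically isomorphic to $\Kc\oplus\Kc$. So the geometrically irreducible sheaf $\Kc$ is isomorphic to its conjugate by the Frobenius of $\F$. It therefore descends to a lisse Weil sheaf $\Kc_\chi$ on $\A^1_\F$, which we twist to have weight $0$. By Schur's lemma, $\Ec$ is the tensor product of $\Kc_\chi$ with a geometrically constant sheaf.

It follows that $u_\chi(x)$, which is a constant multiple of $E_\chi(x,y)$, equals $c\,t_{\Kc_\chi}(x)$ on $U(\F)$. The sum of $|u_\chi|^2$ is $q$. By \eqref{eq:Deligne} for the trace zero endomorphisms of $\Kc_\chi$, the sum of $|t_{\Kc_\chi}|^2$ is $q+O(\sqrt q)$. Both functions are bounded, so $|c|=1+O(q^{-\frac12})$.
\end{proof}

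\begin{prop}[Sums of products]\label{prop:products}
Let $\chi,\chi_1,\ldots,\chi_n$ be characters of $T(\F)$ different from $\chi_0$. Let $s,s_1,\ldots,s_n\in\F$, with $(\chi_i,s_i)\ne(\chi,s)$ for all $i$. Let $R(x)$ be the product of the functions $u_{\chi_i}(x+s_i)$, any of which may be conjugated. Then
\[\Big|\sum_{x\in\F}u_\chi(x+s)R(x)\Big|+\Big|\sum_{x\in\F}\left(|u_\chi(x+s)|^2-1\right)R(x)\Big|\le C\sqrt q,\]
where $C$ depends only on $n$.
\end{prop}
\begin{proof}
We may assume that $q$ is large. By (i) of Lemma \ref{lemma:sheaves}, we may replace the functions $u$ by trace functions, at the cost of $O(\sqrt q)$. Each sum is then of the form in \eqref{eq:Deligne}, for a tensor product with bounded Swan conductor.

Consider the direct sum of the translated sheaves, taken over the distinct pairs among $(\chi,s)$ and the $(\chi_i,s_i)$. We apply the Goursat--Kolchin--Ribet criterion \cite[Section 1.8]{Ka}; see also \cite{FKM2}. By (ii) and (iii) of Lemma \ref{lemma:sheaves}, the projective monodromy of this sum is dense in a product of copies of $\PGL_2$. So its geometric monodromy group contains the product of the copies of $\SL_2$. The copy attached to $(\chi,s)$ acts on the first tensor product through copies of the standard representation, and on the second through copies of the adjoint representation. Neither has coinvariants, so \eqref{eq:Deligne} applies.
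\end{proof}

\section{Equidistribution of almost all eigenstates}\label{sec:almostall}
In this section, we prove Theorem \ref{thm:main}. The main estimate is Proposition \ref{prop:two}.

\subsection{From moments to subvarieties}
Consider functions $t(\F,n)$, defined for all finite extensions $\F$ of $\F_p$ and all points $n$ over $\F$ of an affine variety over $\F_p$. The basic functions are:
\begin{itemize}
\item $q^{-1}$, $\eb$, and $\sgn$;
\item the characters of $T(\F_p)$, composed with the norm;
\item the indicator functions of subvarieties.
\end{itemize}
We say that $t$ has \emph{complexity at most $C_0$} if it is obtained from basic functions by at most $C_0$ sums, differences, products, substitutions of morphisms, and summations over variables. All varieties and morphisms involved must be given by at most $C_0$ polynomials over $\F_p$, of degree at most $C_0$, in at most $C_0$ variables.

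\begin{thm}[Deligne; Sawin--Forey--Fres\'an--Kowalski]\label{thm:QST}
Let $t$ be a function on $\A^s$ of complexity at most $C_0$. There is $C=C(C_0,s)$ with the following property. The space $\A^s$ is a disjoint union of at most $C$ smooth irreducible locally closed subvarieties $Z$ over $\F_p$, whose closures have degree at most $C$. On each $Z$,
\[t=\sum_im_it_{\Lc_i}\quad\text{with}\quad\sum_i|m_i|\operatorname{rank}\Lc_i\le C.\]
Here, the $m_i$ are non-zero integers, and the $\Lc_i$ are pairwise non-isomorphic irreducible lisse sheaves on $Z$, each pure of an integer weight.
\end{thm}

This statement combines the following results. By the Grothendieck trace formula and \cite{De}, $t$ is the trace function of a mixed complex. Its complexity in the sense of \cite{SFFK} is bounded, by \cite[Theorem 6.8 and Section 7]{SFFK}. The locus where it is not lisse has bounded degree by \cite[Theorem 6.23]{SFFK}, and induction on the dimension gives the strata. The $\Lc_i$ are the constituents of the cohomology sheaves that do not cancel in the alternating sum. They are pure by \cite[3.4.1]{De}.

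The next lemma is the argument of Xu \cite{X}, in the form that we need.

\begin{lemma}[Stratification by moments]\label{lemma:Xu}
Let $t$ be a function on $\A^s$ of complexity at most $C_0$, and let $l\in\N$. Suppose that there is $A>0$ with
\[\sum_{n\in\F^s}|t(\F,n)|^{2l}\le Aq^{s-2l}\quad\text{for all finite extensions }\F\text{ of }\F_p.\]
Then there is a closed subvariety $Y\subset\A^s$, of codimension at least $l$ and degree at most $C$, such that
\[|t(\F_p,n)|\le\frac Cp\quad\text{for all }n\in\F_p^s\setminus Y.\]
Here, $C=C(C_0,s)$.
\end{lemma}
\begin{proof}
Let $Z$ be a stratum in Theorem \ref{thm:QST}, of dimension $d$. If all the weights on $Z$ are at most $-2$, then $|t|\le C/p$ on $Z(\F_p)$. Otherwise, let $w\ge-1$ be the largest weight. It suffices to show that $d\le s-l$, since we can then take for $Y$ the union of the closures of these strata. In the rest of the proof, constants may depend on $p$ and $Z$.

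Let $\nu=[\F:\F_p]$. By the trace formula and Deligne's bounds,
\[q^{-d-w}\sum_{n\in Z(\F)}|t(\F,n)|^2=\sum_{i,j}m_im_j\tau_{ij}(\nu)+O\big(q^{-\frac12}\big).\]
The sum on the right is over the sheaves of weight $w$. The number $\tau_{ij}(\nu)$ is the trace of the $\nu$-th power of Frobenius on the top compactly supported cohomology of $\Lc_i\otimes\Lc_j^\vee$, twisted to have weight $0$.

Since $\Lc_i\otimes\Lc_j^\vee$ is semisimple, Frobenius acts semisimply on this space. Its eigenvalues have modulus one. By Schur's lemma, the eigenvalue $1$ has multiplicity $\delta_{ij}$. So the Ces\`aro mean in $\nu$ of the right-hand side is $\sum_im_i^2\ge1$. Hence, the left-hand side is at least $\frac12$ for infinitely many $\nu$.

For these $\nu$, H\"older's inequality and $|Z(\F)|=O(q^d)$ give
\[\sum_{n\in Z(\F)}|t(\F,n)|^{2l}\ge c\,q^{d+wl}\ge c\,q^{d-l}\]
for some $c>0$. The hypothesis now forces $d-l\le s-2l$.
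\end{proof}

\subsection{Cancellation in two variables}
Let $\xi$ be a character of $T(\F_p)$. Let $\Pc_p(\xi)$ be the set of pairs $(\vp,\vp')\in\Bc_p^2$ such that the character of $\vp'$ is $\xi$ times that of $\vp$. It has $p+O(1)$ elements. Recall that each pair defines the function $f_p=p\vp\ol{\vp'}-\delta_{\vp,\vp'}$. For $l\in\N$ and $n\in\F_p^{4l}$, put
\[S_p(n)=\sum_{(\vp,\vp')\in\Pc_p(\xi)}\ \sum_{x\in\F_p}\ \prod_{i=1}^{2l}f_p(x+n_i)\ol{f_p(x+n_{2l+i})}.\]
This sum has about $p^2$ bounded terms.

\begin{prop}[Cancellation in the center and the character]\label{prop:two}
Let $l\in\N$. There is $C=C(l)$ with the following property. For every good prime $p$ and every $\xi$, there is a closed subvariety $Y_p\subset\A^{4l}$, of codimension at least $l$ and degree at most $C$, such that
\[|S_p(n)|\le Cp\quad\text{for all }n\in\F_p^{4l}\setminus Y_p.\]
\end{prop}
\begin{proof}
\textit{Step 1: An algebraic model.} Let $\F$ be a finite extension of $\F_p$, and compose $\xi$ with the norm. For a character $\chi$ of $T(\F)$, let
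\[\Theta_\chi(x,y)=\begin{cases}E_\chi(x,y)E_{\chi\xi}(y,x)&\text{if }\xi\ne1,\\
\left(E_\chi(x,x)-1\right)\left(E_\chi(y,y)-1\right)&\text{if }\xi=1.\end{cases}\]
For $n\in\F^{4l}$, define
\[t(\F,n)=\frac1{q|T(\F)|}\sum_\chi\sum_{x\in\F}\prod_{i=1}^{2l}\Theta_\chi(x+n_i,x+n_{2l+i}).\]

We claim that $t$ has bounded complexity. Insert \eqref{eq:E}, and note that $E_\chi(x,x)-1$ is the same sum with $g=\Id$ omitted. Averaging over $\chi$ leaves the condition $g_1\cdots g_{4l}=\Id$ on the $4l$ torus variables. So $qt$ is a sum, over $x$ and over these variables, of a product of $4l$ values of the kernel of $\rho$ and one value of $\ol\xi$. The kernel has bounded complexity on $T\times\A^2$. This follows from \eqref{eq:kernel}, from \eqref{eq:diag} at $g=\pm\Id$, and from the identity $G(b)^{-1}=q^{-1}\sum_z\eb(-z^2/2b)$. The claim follows.

\textit{Step 2: Removing exceptional characters.} Call $\chi$ regular if neither $\chi$ nor $\chi\xi$ equals $\chi_0$. For regular $\chi$, put
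\[F_\chi=u_\chi\ol{u_{\chi\xi}}-\delta_{\xi,1}.\]
Since $E_\chi(x,y)=q^{-1}|T(\F)|u_\chi(x)\ol{u_\chi(y)}$, Lemma \ref{lemma:bounded} gives
\[\Theta_\chi(x,y)=F_\chi(x)\ol{F_\chi(y)}+O\left(q^{-1}\right).\]
At most two characters are not regular, and $\Theta_\chi$ is bounded for them too. So $t=t^\circ+O(q^{-1})$, where
\[t^\circ(\F,n)=\frac1{q|T(\F)|}\sum_{\chi\text{ regular}}\ \sum_{x\in\F}\ \prod_{i=1}^{2l}F_\chi(x+n_i)\ol{F_\chi(x+n_{2l+i})}.\]
All but $O(1)$ pairs in $\Pc_p(\xi)$ come from regular characters. Hence,
\begin{equation}\label{eq:St}
S_p(n)=p|T(\F_p)|\,t(\F_p,n)+O(p).
\end{equation}

\textit{Step 3: The moment over the shifts.} Expand $|t^\circ|^{2l}$ and sum over the $4l$ shifts, which separate. This gives
\[\frac1{q^{4l}}\sum_{n\in\F^{4l}}|t^\circ(\F,n)|^{2l}=\frac1{(q|T(\F)|)^{2l}}\sum_{(\chi_j,x_j)_{j=1}^{2l}}|J|^{4l},\]
where the $\chi_j$ are regular and
\[J=\frac1q\sum_{z\in\F}\ \prod_{j=1}^lF_{\chi_j}(x_j+z)\ol{F_{\chi_{l+j}}(x_{l+j}+z)}.\]

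Call an index $j$ isolated if there is no $j'\ne j$ with $x_{j'}=x_j$ and $\chi_j\in\{\chi_{j'},\chi_{j'}\xi\}$. Suppose that $j$ is isolated. Expand the other factors of $J$ into monomials in the functions $u$. Proposition \ref{prop:products}, applied with the pair $(\chi_j,x_j)$, gives $J=O(q^{-\frac12})$. So the tuples with an isolated index contribute $O(q^{-2l})$.

In a tuple with no isolated index, the relations above divide the $2l$ indices into at most $l$ connected classes. Within a class, one pair $(\chi_j,x_j)$ determines the others up to $O(1)$ choices. So there are $O((q|T(\F)|)^l)$ such tuples. Since $J$ is bounded, they also contribute $O(q^{-2l})$.

\textit{Step 4: Conclusion.} By Steps 2 and 3, the function $t$ satisfies the hypothesis of Lemma \ref{lemma:Xu} with $s=4l$. That lemma and \eqref{eq:St} prove the proposition.
\end{proof}

\subsection{Short progressions for almost all pairs}
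For $\xi\in\Xc$, let $\Pc(\xi)$ be the set of pairs $(\vp,\vp')\in\Bc^2$ with $\chi_{\vp'}=\chi_\vp\xi$. It is the product of the sets $\Pc_p(\xi_p)$ over $p\mid\Ns$.

\begin{prop}[Almost all pairs]\label{prop:pairs}
There is $\theta=\theta(\beta)\in(0,\ve/100)$ with the following property. For $N$ large and every $\xi\in\Xc$, all but at most $N^{1-\theta}$ pairs in $\Pc(\xi)$ satisfy
\[\Delta(\vp,\vp')\le N^{-\theta}.\]
\end{prop}
\begin{proof}
Let $l=\lceil5/\ve\rceil$, so that $L^{l/2}\ge N$ for $N$ large. For $p\mid\Ns$, let $Y_p$ be the subvariety in Proposition \ref{prop:two} for $l$ and $\xi_p$.

\textit{Step 1: The subvarieties are sparse in the box.} For $m\mid\Ns$, let $\sigma(m)$ be the proportion of $n\in\{1,\ldots,L\}^{4l}$ such that $\Nf n$ lies in $Y_p$ modulo every prime $p\mid m$. We claim that
\begin{equation}\label{eq:sparse}
\sigma(m)\le\frac{N^{o(1)}}m.
\end{equation}

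By B\'ezout's theorem, a subvariety of dimension at most $d$ and degree at most $C$ contains at most $CB^d$ points of any product of sets with at most $B$ elements each. This gives $\sigma(p)\le C\min\{p,L\}^{-l}$ for primes $p$. Together with the Chinese remainder theorem, it also gives $\sigma(m)\le N^{o(1)}m^{-l}$ for $m\le L$.

If $m>L$, then $m$ has either a prime factor that is at least $L^{\frac12}$, or a divisor in $[L^{\frac12},L]$. In both cases, $\sigma(m)\le N^{o(1)}L^{-l/2}\le N^{o(1)}/m$. This proves \eqref{eq:sparse}.

\textit{Step 2: The moment.} Let $m\mid\Ns$ with $m>1$. The function $f_m$ depends only on the components of $(\vp,\vp')$ at the primes dividing $m$. Let $\Pc_m=\prod_{p\mid m}\Pc_p(\xi_p)$ be the set of these components. By the Chinese remainder theorem,
\[\sum_{\Pc_m}\ \sum_{x\bmod m}\left|\frac1L\sum_{n=1}^Lf_m\big(x+\Nf n\big)\right|^{4l}=\frac1{L^{4l}}\sum_{n\in\{1,\ldots,L\}^{4l}}\ \prod_{p\mid m}S_p\big(\Nf n\big).\]
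We have $|S_p|\le Cp$ outside $Y_p$, and $|S_p|\le Cp^2$ everywhere. By \eqref{eq:sparse}, the right-hand side is therefore at most
\begin{equation}\label{eq:moment}
C^\omega m\sum_{m'\mid m}m'\sigma(m')\le N^{o(1)}m.
\end{equation}

\textit{Step 3: All centers.} Let $\theta_0=\ve/(40l)$. Call an element of $\Pc_m$ bad if $\Delta_m>N^{-\theta_0}$. By \eqref{eq:Delta}, there are none if $m\le LN^{-2\theta_0}$.

Suppose that $m>LN^{-2\theta_0}$. Replacing $x$ by $x+\Nf j$ changes the average of $f_m$ by at most $2C^\omega j/L$. So for a bad element, the average has modulus at least $\frac12N^{-\theta_0}$ at no fewer than $LN^{-2\theta_0}$ distinct residues $x$ modulo $m$. By \eqref{eq:moment}, the number of bad elements is at most
\[\frac{N^{o(1)}m\,N^{(4l+2)\theta_0}}L\le mN^{-\ve/4}.\]

\textit{Step 4: Conclusion.} Each element of $\Pc_m$ extends to at most $C^\omega\Ns/m$ elements of $\Pc(\xi)$. There are $N^{o(1)}$ values of $m$. So at most $N^{1-\ve/5}$ pairs in $\Pc(\xi)$ are bad for some $m$. For the other pairs, \eqref{eq:Delta} gives $\Delta\le2^\omega N^{-\theta_0}$. Take $\theta=\theta_0/2$.
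\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ be as in Proposition \ref{prop:pairs}, and let $\eta=\theta/15$. Call a pair in $\Bc^2$ exceptional if $\Delta>N^{-\theta}$. By Lemma \ref{lemma:balls}, it suffices to show that all but $N^{1-\eta}$ of the $\psi_j$ lie in a space $\Hc^\flat\otimes\Span S$, where $|S|\le N^{6\eta}$ and $S^2$ contains no exceptional pair.

(i) Each $\psi_j$ lies in $\Hc^\flat\otimes\Span S_\chi$ for some $\chi\in\Xc$, where
\[S_\chi=\{\vp\in\Bc:\chi_\vp=\chi\}\quad\text{and}\quad|S_\chi|\le2^\omega.\]
By Proposition \ref{prop:pairs} with $\xi=1$, at most $N^{1-\theta}$ of the sets $S_\chi$ contain an exceptional pair. Each of them accounts for at most $2^\omega\Nf$ indices $j$. This proves (i).

(ii) The order of $M$ in $\prod_{p\mid\Ns}T(\F_p)$ is $P(\Ns)$. Moreover,
\[P(N)\le P(\Nf)P(\Ns)\le(\Nf)^3P(\Ns).\]
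So the number $K$ of characters $\chi\in\Xc$ with $\chi(M)=1$ satisfies
\[K=\frac{|\Xc|}{P(\Ns)}\le N^{4\eta+o(1)}.\]

By \eqref{eq:factor}, the eigenspace of $\hat M$ with eigenvalue $\mu$ lies in $\Hc^\flat\otimes\Span S_\mu$, where
\[S_\mu=\left\{\vp\in\Bc:\mu/\chi_\vp(M)\text{ is an eigenvalue of }U^\flat\right\}.\]
Since $U^\flat$ has at most $\Nf$ eigenvalues, $|S_\mu|\le2^\omega\Nf K\le N^{5\eta+o(1)}$. So each eigenspace has dimension at most $N^{6\eta+o(1)}$.

If $\vp$ and $\vp'$ lie in the same $S_\mu$, then $\xi=\chi_{\vp'}/\chi_\vp$ maps $M$ to a ratio of two eigenvalues of $U^\flat$. There are at most $(\Nf)^2K\le N^{6\eta+o(1)}$ such $\xi$. By Proposition \ref{prop:pairs}, they give at most $N^{1-\theta+6\eta+o(1)}$ exceptional pairs. Each pair lies in $S_\mu^2$ for at most $\Nf$ values of $\mu$. So the eigenspaces for which $S_\mu^2$ contains an exceptional pair have total dimension at most
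\[N^{1-\theta+13\eta+o(1)}\le N^{1-\eta}.\qedhere\]
\end{proof}

\section{Equidistribution of all Hecke eigenstates}\label{sec:smooth}
In this section, we prove Theorem \ref{thm:smooth}. For $r\in\N$ and a real-valued function $f$ on $\Z/m\Z$, let
\[U_r(f)=\frac1{m^{r+1}}\sum_{x,h_1,\ldots,h_r\bmod m}\ \prod_{v\in\{0,1\}^r}f(x+v\cdot h).\]
This is the $2^r$-th power of the Gowers norm. It is multiplicative under the Chinese remainder theorem. The next lemma is in the spirit of Fouvry--Kowalski--Michel \cite{FKM1}.

\begin{lemma}[Gowers norms]\label{lemma:Gowers}
Let $\vp\in\Bc_p$ and $f_p=p|\vp|^2-1$. Then $|U_r(f_p)|\le Cp^{-\frac12}$, where $C=C(r)$.
\end{lemma}
\begin{proof}
For the two vectors in $V_{\chi_0}$, this follows from \eqref{eq:flat}. Let $\vp=\vp_\chi$ with $\chi\ne\chi_0$. Outside a bounded number of hyperplanes in $h$, the $2^r$ shifts $v\cdot h$ are distinct. For these $h$, the sum over $x$ is $O(\sqrt p)$ by Proposition \ref{prop:products}. The other $h$ form a proportion $O(1/p)$.
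\end{proof}

\begin{lemma}[Van der Corput's method]\label{lemma:vdC}
Let $m_0,\ldots,m_r\le Q$ be pairwise coprime positive integers. For each $i$, let $F_i\colon\Z/m_i\Z\to[-1,1]$. Then
\[\left|\frac1L\sum_{n=1}^LF_0(n)\cdots F_r(n)\right|^{2^r}\le U_r(F_0)+C\frac{Q^2}L,\]
where $C=C(r)$.
\end{lemma}
\begin{proof}
We may assume that $Q^2\le L$. Replace $n$ by $n+m_1h_1$ and average over $1\le h_1\le m_0$. This changes the average by $O(Q^2/L)$ and leaves $F_1$ unchanged. The Cauchy--Schwarz inequality in $n$ removes $F_1$. It replaces each other $F_i(n)$ by $F_i(n+m_1h_1)F_i(n+m_1h_1')$, which is again $m_i$-periodic and bounded by $1$.

Repeat this with $m_2,\ldots,m_r$. Up to $O(Q^2/L)$, the left-hand side is then bounded by the average of
\[\prod_{v\in\{0,1\}^r}F_0\Big(n+\sum_{i=1}^rm_ih_i^{(v_i)}\Big)\]
over $1\le n\le L$ and $1\le h_i^{(0)},h_i^{(1)}\le m_0$. The $m_i$ are invertible modulo $m_0$. So for each $n$, the average over the $h_i^{(v_i)}$ equals $U_r(F_0)$.
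\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $r=\lceil10/\ve\rceil$ and $\eta=\ve/(50\cdot2^r)$. Let $\psi=v\otimes\vp$ be a standard Hecke eigenstate. We bound $\Delta_m(\vp,\vp)$ for $m\mid\Ns$ with $m>1$.

If $m\le N^{\ve/5}$, then \eqref{eq:Delta} gives $\Delta_m\le N^{-\ve/4}$. Suppose that $m>N^{\ve/5}$. All prime factors of $m$ are at most $N^{\ve/10}$. Grouping them greedily, we write
\[m=m_0m_1\cdots m_r\quad\text{with }m_0\ge N^{\ve/10}\text{ and }m_i\le N^{\ve/5}\text{ for all }i,\]
where some factors may equal $1$.

Apply Lemma \ref{lemma:vdC} with $Q=N^{\ve/5}$ to the functions $n\mapsto f_{m_i}(x+\Nf n)$, each divided by its bound $C^\omega$. An invertible affine change of variables preserves $U_r$. So Lemma \ref{lemma:Gowers} gives
\[\Delta_m^{2^r}\le N^{o(1)}\left(m_0^{-\frac12}+\frac{Q^2}L\right)\le N^{-\ve/20+o(1)}.\]
By \eqref{eq:Delta}, $\Delta(\vp,\vp)\le N^{-2\eta}$ for $N$ large. Lemma \ref{lemma:balls} with $S=\{\vp\}$ completes the proof.
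\end{proof}

\section{The role of the period}\label{sec:periods}
\begin{proof}[Proof of Theorem \ref{thm:iff}]
By (ii) of Theorem \ref{thm:main}, statement (ii) implies (i).

For the converse, suppose that there is $\delta\in(0,1)$ with $P(N)\le N^{1-\delta}$ for infinitely many $N\in\Gc$. By \cite[Lemma 3.5]{Han2}, the number $K$ of distinct eigenvalues of $\hat M$ is at most $|\Tr M-2|P(N)$. We follow the Gram--Schmidt construction in \cite[Section 6]{Han2}, with point masses in place of coherent states.

Let $F\subset\Hc_N$ be a non-zero subspace, with orthogonal projection $\Pi_F$. The numbers $\|\Pi_F\delta_k\|^2$ add up to $\dim F$. So for some $k$, the unit vector $\psi=\Pi_F\delta_k/\|\Pi_F\delta_k\|$ satisfies
\[|\psi(k)|^2\ge\frac{\dim F}N.\]
Apply this to an eigenspace, then to the orthogonal complement of $\psi$ in it, and so on. Doing so in every eigenspace produces an eigenbasis.

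In each eigenspace, fewer than $N/(2K)$ vectors are chosen from a subspace of dimension less than $N/(2K)$. So more than half of the basis vectors have mass at least $1/(2K)$ at some point. For $\beta=1-\delta/2$, these vectors satisfy
\[\Dc\left(\psi,N^{-\beta}\right)\ge\frac{N^\beta}{4K}-1\ge\frac{N^{\delta/2}}{4|\Tr M-2|}-1.\]
The right-hand side tends to infinity along these $N$, so (i) fails.
\end{proof}

\end{document}
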